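# Sharp Approximation Thresholds for Coordinated Beamforming under Rate Outage Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Chang and Chi proved that coordinated beamforming under rate outage constraints is NP-hard in the $K$-user multiple-input single-output interference channel. We determine how well it can be approximated. For the max-min fair rate with any fixed outage tolerance up to $0.3$, the best polynomial-time ratio is asymptotically $\ln K/(e\ln\ln K)$. A deterministic algorithm attains this ratio, and the constant $1/e$ cannot be lowered unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$. Minimizing the largest outage probability has the same threshold. With a fixed number $N_t\ge2$ of antennas, and assuming only $\mathrm P\ne\mathrm{NP}$, the threshold for the largest outage probability is exactly $N_t$. The threshold for the max-min fair rate then lies between $N_t$ and $1.055N_t$ for tolerances up to $0.1$. The sum rate is NP-hard to approximate within $K^{1-\delta}$ for every $\delta>0$.

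## I. Introduction

Transmitters that share a frequency band can limit their mutual interference by choosing their beamformers jointly. With perfect channel knowledge, this coordinated beamforming (CoBF) problem is NP-hard for sum rate maximization (SRM) [1] and polynomial-time solvable for the max-min fairness (MMF) rate [2]. When only the channel covariances are known, a rate can be guaranteed only up to an outage probability. One then either maximizes a utility under outage constraints [3], or fixes the rates and minimizes the largest outage probability. The second problem is called outage balancing (OB) [4]–[6].

Li, Chang and Chi [7] settled the complexity of solving these problems exactly. Outage constrained SRM is NP-hard for every number $N_t$ of transmit antennas. MMF and OB are tractable for $N_t=1$ and NP-hard for $N_t\ge2$. These theorems do not limit the quality of approximate solutions. The efficient methods of [3], [8] guarantee convergence to stationary points rather than an approximation ratio. We know of no earlier approximation threshold for any of the three problems.

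More is known about the related problem of maximizing a quadratic form over $m$ concentric ellipsoids. Semidefinite relaxation with random signs gives ratio $O(\ln m)$, and $2\ln(2m)$ for real slabs [9]. Constant ratios are NP-hard [10], and some small power of $\ln m$ is impossible unless NP has quasi-polynomial algorithms [11]. Tight constants are known for an $\ell_p$ analogue with fixed $p$ [12]. In another related problem, vector scheduling, almost logarithmic hardness is known under a quasi-polynomial assumption [13].

In this paper, we show that MMF, with outage tolerances up to $0.3$, and OB both have the approximation threshold
$$
\tau(K)\triangleq\frac{\ln K}{e\ln\ln K}.
$$
This is below the $O(\ln K)$ that the rounding of [9] would give, and the saving comes from power control. Power control also obstructs hardness proofs, because a transmitter with a bad beam can lower its power. We overcome this by arranging copies of a hard instance in a tree, along which the required power grows geometrically. The same tree gives the threshold $N_t$ for OB with a fixed number of antennas. As an ingredient, we prove that the ratio $2\ln(2m)$ of [9] is asymptotically optimal unless $\mathrm P=\mathrm{NP}$, which improves [10], [11].

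**Synopsis:** Section II states the problems and tabulates the results. Section III treats SRM, and Section IV treats MMF and OB. Section V lists what remains open. The longer proofs are in the appendices.

**Notation:** We write $[n]=\{1,\dots,n\}$, $\iota^2=-1$ and $\phi(x)=\ln(1+x)$. The Euclidean norm is $\|\cdot\|$, and $\mathbf A\succeq\mathbf 0$ means that $\mathbf A$ is positive semidefinite.

## II. System Model and Problem Statement

We use the model of [7]. Transmitter $i\in[K]$ chooses $\mathbf w_i\in\mathbb C^{N_t}$ with $\|\mathbf w_i\|^2\le P_i$, where $P_i>0$. The channels $\mathbf h_{ki}\sim\mathcal{CN}(\mathbf 0,\mathbf Q_{ki})$ from transmitter $k$ to receiver $i$ are independent, and $\mathbf Q_{ii}\neq\mathbf 0$. Receiver $i$ has noise power $\sigma_i^2>0$ and treats interference as noise.

A rate $R_i$ corresponds to the threshold $\gamma_i=2^{R_i}-1$. Put
$$
x_{0i}=\frac{\gamma_i\sigma_i^2}{\mathbf w_i^H\mathbf Q_{ii}\mathbf w_i},\qquad
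x_{ki}=\frac{\gamma_i\,\mathbf w_k^H\mathbf Q_{ki}\mathbf w_k}{\mathbf w_i^H\mathbf Q_{ii}\mathbf w_i},\qquad
X_i=x_{0i}+\sum_{k\ne i}x_{ki}.
$$
The outage probability of user $i$ is $O_i=1-e^{-x_{0i}}\prod_{k\neq i}(1+x_{ki})^{-1}$ [3], [4]. For a tolerance $\epsilon_i=1-\rho_i\in(0,1)$, the constraint $O_i\le\epsilon_i$ reads
$$
x_{0i}+\sum_{k\ne i}\phi(x_{ki})\le\ln\rho_i^{-1}.\tag{1}
$$
A user with no signal power has rate zero. As observed in [4],
$$
\frac{X_i}{1+X_i}\le O_i\le1-e^{-X_i}\le X_i .\tag{2}
$$

We study three problems, each under the power constraints and with weights $\alpha_i>0$ where relevant.

- **SRM:** maximize $\sum_i\alpha_iR_i$ subject to (1).
- **MMF:** maximize $\min_iR_i/\alpha_i$ subject to (1).
- **OB:** given $\gamma_1,\dots,\gamma_K>0$, minimize $\max_iO_i$.

An algorithm has *ratio* $\beta$ if, for all sufficiently large $K$, it returns a feasible point whose objective is within a factor $\beta$ of the optimum. Inputs and fixed parameters are rational. We describe algorithms in exact arithmetic. Computing semidefinite optima, eigenvectors and elementary functions to polynomially many bits costs a factor $1+\delta$ for any fixed $\delta>0$.

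Let
$$
\kappa(\rho)=\frac{\rho^{-1}-1}{\ln\rho^{-1}}.
$$
This function decreases to $1$ as $\rho\to1$, and $\kappa(0.9)<1.055$. Table I summarizes the results, with $\rho=\min_i\rho_i$.

**Table I.** Approximation ratios, up to factors $1\pm\delta$. For every row, [7] proves NP-hardness of exact solution. Starred entries assume $\mathrm{NP}\not\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$, and the other lower bounds assume $\mathrm P\ne\mathrm{NP}$.

| Problem | Antennas | Achievable | Lower bound |
|---|---|---|---|
| SRM | any $N_t\ge1$ | $K$ | $K^{1-\delta}$ |
| MMF | fixed $N_t\ge2$ | $\kappa(\rho)N_t$ | $N_t$ |
| MMF, $\rho\ge e^{-1/e}\approx0.692$ | part of the input | $\tau(K)$ | $\tau(K)^*$ |
| MMF, any $\rho$ | part of the input | $\kappa(\rho)\tau(K)$ | $\tau(K)^*$ |
| OB | fixed $N_t\ge2$ | $N_t$ | $N_t$ |
| OB | part of the input | $\tau(K)$ | $\tau(K)^*$ |

## III. Approximability of the Outage Constrained SRM Problem

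**Theorem 1.** *Fix $N_t\ge1$ and $\rho,\delta\in(0,1)$. SRM can be approximated within $(1+\delta)K$ in polynomial time. It is NP-hard to approximate within $K^{1-\delta}$, even if $\alpha_i=1$ and $\rho_i=\rho$ for all $i$.*

The proof in [7] reduces from Max-Cut and uses unequal weights. We return to the independent set encoding of [1]. It suffices here because we only need the optimum up to a constant factor.

*Proof:* By (1),
$$
R_i\le\log_2\!\big(1+P_i\lambda_{\max}(\mathbf Q_{ii})\sigma_i^{-2}\ln\rho_i^{-1}\big),
$$
and user $i$ attains this rate when the others are silent. Serving only the best user therefore has ratio $K$.

Now take a graph on $[K]$ with independence number $a$. Set $P_i=\sigma_i^2=1$ and $\mathbf Q_{ii}=\mathbf I$. Set $\mathbf Q_{ki}=K\mathbf I$ for adjacent $k,i$, and let all other covariances vanish. Put $r_0=\log_2(1+\ln\rho^{-1})$. Activating a maximum independent set gives sum rate $ar_0$.

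Conversely, consider any feasible point. The active users whose power strictly exceeds that of all their neighbors form an independent set, so they contribute at most $ar_0$. Every other active user has a neighbor with at least its power, so (1) gives $1+K\gamma_i\le\rho^{-1}$. Hence the optimum lies between $ar_0$ and $ar_0+1/(\rho\ln2)$, and it determines $a$ up to a constant factor. Approximating $a$ within $K^{1-\delta/2}$ is NP-hard [14]. ∎

## IV. Approximability of the Outage Constrained MMF Problem

The following two theorems are the main results.

**Theorem 2.** *Fix $\delta>0$ and let $\rho=\min_i\rho_i$. Deterministic polynomial-time algorithms achieve the following ratios.*

*(a) For $N_t\ge2$, the ratio is $(1+\delta)\kappa(\rho)N_t$ for MMF and $(1+\delta)N_t$ for OB.*

*(b) For arbitrary $N_t$, the ratio is $(1+\delta)\tau(K)$ for OB and for MMF with $\rho\ge e^{-1/e}$. For MMF with any $\rho$, it is $(1+\delta)\kappa(\rho)\tau(K)$.*

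**Theorem 3.** *Fix $\rho,\delta\in(0,1)$. The following hold for MMF with all $\alpha_i=1$ and $\rho_i=\rho$, and also for OB.*

*(a) For each fixed $N_t\ge2$, approximation within $(1-\delta)N_t$ is NP-hard.*

*(b) If $N_t$ is part of the input, approximation within $(\ln K)^{1-\delta}$ is NP-hard. Moreover, no polynomial-time algorithm has ratio $(1-\delta)\tau(K)$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.*

The hard instances have equal power budgets, equal noise powers, identity direct covariances, and cross covariances of rank at most one.

### A. Proof of Theorem 2

*Relaxation.* Given $b_i>0$, consider the semidefinite constraints
$$
\gamma_iT_i\le b_i\operatorname{Tr}(\mathbf Q_{ii}\mathbf W_i),\qquad \operatorname{Tr}\mathbf W_i\le P_i,\qquad\mathbf W_i\succeq\mathbf 0,\tag{3}
$$
where $T_i=\sigma_i^2+\sum_{k\ne i}\operatorname{Tr}(\mathbf Q_{ki}\mathbf W_k)$.

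For MMF, take $b_i=\rho_i^{-1}-1$. Find by bisection the largest $\bar R$ for which (3) is feasible with $\gamma_i=2^{\alpha_i\bar R}-1$. By (2), $\bar R$ is at least the optimum. For OB, find the least feasible common value $b_i=b$. By (2), $b/(1+b)$ is at most the optimum.

Suppose that we find beamformers within the power budgets such that
$$
X_i\le\beta b_i\quad\text{for all }i,\tag{4}
$$
where $\beta\ge2$. For OB, the inequality $1-e^{-y}\le y/(1+y/2)$, valid for $y\ge0$, gives $O_i\le\beta b/(1+b)$. So the ratio is $\beta$.

For MMF, divide every $\gamma_i$ by $\kappa(\rho)\beta$. Then $X_i\le\ln\rho_i^{-1}$, so (1) holds. Since $\phi(\gamma/c)\ge\phi(\gamma)/c$ for $c\ge1$, the ratio is $\kappa(\rho)\beta$.

*Beam directions.* As in [9], factor $\mathbf W_k=\mathbf V_k\mathbf V_k^H$ with $\mathbf V_k$ square and $\mathbf V_k^H\mathbf Q_{kk}\mathbf V_k$ diagonal. We use
$$
\mathbf w_k=\sqrt{p_k}\,\mathbf V_k\boldsymbol\xi_k,\qquad\boldsymbol\xi_k\in\{\pm1,\pm\iota\}^{N_t}.
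$$
The signal power is then exactly $p_k\operatorname{Tr}(\mathbf Q_{kk}\mathbf W_k)$.

Let $a_{0i}=\sigma_i^2/T_i$, $a_{ii}=0$, and $a_{ki}=\operatorname{Tr}(\mathbf Q_{ki}\mathbf W_k)/T_i$ for $k\neq i$. Thus $\sum_{k=0}^Ka_{ki}=1$. Define
$$
E_{k0}=\frac{\|\mathbf V_k\boldsymbol\xi_k\|^2}{\operatorname{Tr}\mathbf W_k},\qquad
E_{ki}=\frac{\boldsymbol\xi_k^H\mathbf V_k^H\mathbf Q_{ki}\mathbf V_k\boldsymbol\xi_k}{\operatorname{Tr}(\mathbf Q_{ki}\mathbf W_k)},
$$
with $E_{ki}=0$ when $a_{ki}=0$. Each of these has the form $\boldsymbol\xi_k^H\mathbf A\boldsymbol\xi_k$ with $\mathbf A\succeq\mathbf 0$ and $\operatorname{Tr}\mathbf A\le1$. The power budget holds if $p_kE_{k0}\le1$, and
$$
x_{0i}\le b_i\,\frac{a_{0i}}{p_i},\qquad x_{ki}\le b_i\,a_{ki}E_{ki}\,\frac{p_k}{p_i}.\tag{5}
$$
All the quantities $E_{k0},E_{ki}$ are at most $N_t$. Taking $p_k=1/N_t$ therefore gives (4) with $\beta=N_t$, which proves part (a).

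For part (b), define $\mu_1,\dots,\mu_K$ by the linear system
$$
\mu_k=1+\tfrac12\sum_{i=1}^Ka_{ki}\mu_i .\tag{6}
$$
The number $\mu_k$ is a discounted count of the users that $k$ affects, directly or through other users. Since $\sum_ka_{ki}\le1$, the Neumann series for (6) converges and $\mu_k\ge1$. Summing (6) over $k$ gives $\sum_k\mu_k\le2K$.

Relabel the users so that $\mu_1\le\dots\le\mu_K$, and put $\ell=\ln K$. Call transmitter $k$ *strong at $i$* if $a_{ki}\ge\ell^{-3}$, and *weak at $i$* otherwise.

**Lemma 1.** *For large $K$, one can find $\boldsymbol\xi_1,\dots,\boldsymbol\xi_K$ in deterministic polynomial time such that $E_{k0}\le4$ for all $k$ and, for every $i\in[K]$,*
$$
\sum_{k\text{ weak at }i}a_{ki}E_{ki}\le10,\tag{7}
$$
$$
E_{ki}\le\ln(\mu_k/\mu_i)+10\ln\ell\quad\text{if $k$ is strong at $i$},\tag{8}
$$
$$
E_{ji}+E_{ki}\le\ln(\mu_k/\mu_i)+10\ln\ell\quad\text{if $j<k$ are both strong at $i$}.\tag{9}
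$$

*Proof:* See Appendix A. ∎

*Power control.* Set
$$
s=\frac{\ln\ell-2\ln\ln\ell}{\ln(2K)},\qquad p_k=\frac{\mu_k^{-s}}4,\qquad\beta_0=\frac{\ell^{10s}}{es}=(1+o(1))\tau(K).
$$
The power budgets hold. Also $\mu_i^s\le(2K)^s=\ell/(\ln\ell)^2$, so (5) and (7) give
$$
x_{0i}+\sum_{k\ne i,\ k\text{ weak at }i}x_{ki}\le\frac{14\,\ell\, b_i}{(\ln\ell)^2}=\eta\beta_0b_i,\tag{10}
$$
where the equality defines $\eta=O(1/\ln\ell)$.

Fix $i$. For $k$ strong at $i$, put $y_k=sE_{ki}$ and $v_k=E_{ki}p_k/(p_i\beta_0)$, so that $x_{ki}\le\beta_0b_ia_{ki}v_k$. By (8),
$$
v_k=e\,y_k\exp\!\big(-s\ln(\mu_k/\mu_i)-10s\ln\ell\big)\le e\,y_ke^{-y_k}\le1.
$$
Thus (4) holds with $\beta=(1+\eta)\beta_0$. This proves part (b) for OB, and for MMF with the factor $\kappa(\rho)$.

*Removing the factor $\kappa(\rho)$.* Assume $\rho\ge e^{-1/e}$, and let $j<k$ be strong at $i$. By (9),
$$
v_k\le e\,y_ke^{-y_k-y_j}\le e^{-y_j}.
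$$
If $y_j\ge1/e$, this gives $v_k\le e^{-1/e}$. If $y_j<1/e$, then $v_j\le e\,y_je^{-y_j}\le e^{-1/e}$. Hence at most one strong transmitter has $v_k>\rho_i$. Let $a$ be its share $a_{ki}$, with $a=0$ if there is none.

Divide all thresholds by $\beta_0/(1-2\eta)$, and put $b'=(1-2\eta)b_i$. By (10), the left side of (1) is now at most
$$
\eta b_i+\phi(b'a)+\rho_ib'(1-a).
$$
On $[0,b_i]$ we have $\phi'\ge\rho_i>1/2$. The last expression is therefore at most
$$
\eta b_i+\phi(b')\le\eta b_i+\phi(b_i)-2\eta\rho_ib_i\le\phi(b_i)=\ln\rho_i^{-1}.
$$
So (1) holds, and the ratio is $\beta_0/(1-2\eta)=(1+o(1))\tau(K)$. ∎

### B. Proof of Theorem 3

Put $L=\ln\rho^{-1}$. We first consider a problem in which all powers are fixed. Define the *load* of a nonnegative vector $\mathbf y$ by
$$
\Lambda(\mathbf y)=\inf\Big\{\lambda>0:\ \sum_j\phi(y_j/\lambda)\le L\Big\}.
$$

**Definition 1.** A *test system* with $J$ slots and $m\ge2$ tests is a family of $N_t\times N_t$ matrices $\mathbf A_{jl}\succeq\mathbf 0$, for $j\in[J]$ and $l\in[m]$. Its *value* is
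$$
\min_{\|\mathbf z_1\|=\dots=\|\mathbf z_J\|=1}\ \max_{l\in[m]}\ \Lambda\big((\mathbf z_j^H\mathbf A_{jl}\mathbf z_j)_{j\in[J]}\big).
$$

The next lemma transfers a gap in this value to a channel in which the powers are free.

**Lemma 2.** *Let $c=\delta\rho(1-\rho)/L$. Given a test system, a rational $B>0$ and an integer $D\ge1$, one can construct a channel with $m^D\le K\le2Jm^D$ users, in time polynomial in $K$ and the input size, with the following property. Let $\gamma^\star$ be the largest common threshold for which (1) is feasible with all $\rho_i=\rho$.*

- *If the value is at most $B$, then $\gamma^\star\ge\delta(1-\delta)$.*
- *If the value is at least $GB$, then $\gamma^\star\le\bar\gamma\triangleq(\delta/G)(G/c)^{1/(D+1)}$.*

*Proof:* Take the complete $m$-ary tree of depth $D$, and place $J$ users at each node, one per slot. Every user has power budget $1$, direct covariance $\mathbf I$ and noise power $\rho(1-\rho)$. The covariance from transmitter $j$ of a node to every receiver of its $l$th child is $\mathbf A_{jl}/(\delta B)$. All other cross covariances vanish.

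Suppose that the value is at most $B$. Use the minimizing unit vectors at every node, with threshold $\delta(1-\delta)$. The noise term in (1) is at most $\delta\rho L$, which suffices at the root.

At an $l$th child, put $y_j=\mathbf z_j^H\mathbf A_{jl}\mathbf z_j/B$. Then $\sum_j\phi(y_j)\le L$, and in particular $1+y_j\le\rho^{-1}$. The interference terms in (1) are
$$
\phi((1-\delta)y_j)\le\phi(y_j)-\delta\rho y_j\le(1-\delta\rho)\phi(y_j).
$$
They sum to at most $(1-\delta\rho)L$, so (1) holds.

Now suppose that the value is at least $GB$ and that a threshold $\gamma>0$ is feasible. The noise term forces every root user to have power at least $\gamma\rho(1-\rho)/L=c\gamma/\delta$.

Assume that all users of some internal node have power at least $p>0$. Their beam directions give some test $l$ a vector $\mathbf y$ with $\Lambda(\mathbf y)\ge GB$. A user of the $l$th child with power $p'$ satisfies
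$$
\sum_j\phi\Big(\frac{\gamma p\,y_j}{\delta Bp'}\Big)\le L,
$$
so $p'\ge(\gamma G/\delta)p$. This holds for every user of that child. Descending to a leaf gives $c(\gamma/\delta)^{D+1}G^D\le1$, that is, $\gamma\le\bar\gamma$. ∎

The next two lemmas provide hard test systems.

**Lemma 3.** *For fixed $N_t\ge2$, $\rho$ and $\delta$, there is a rational $B>0$ such that it is NP-hard to distinguish test systems of value at most $B$ from those of value at least $(1-\delta)N_tB$. The matrices can be taken to have rank at most one.*

*Proof:* See Appendix B. ∎

**Lemma 4.** *Fix $\delta\in(0,1)$. Given $\mathbf g_1,\dots,\mathbf g_m\in\mathbb C^N$, it is NP-hard to distinguish whether*
$$
\min_{\|\mathbf z\|=1}\max_{l\in[m]}|\mathbf g_l^H\mathbf z|^2\tag{11}
$$
*is at most $1$ or at least $(1-\delta)\ln m$. Over $\mathbb R^N$, the same holds with $2(1-\delta)\ln m$.*

*Proof:* See Appendix C. ∎

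Since $\phi(\delta(1-\delta))\ge\delta(1-\delta)^2$ and $\phi(\bar\gamma)\le\bar\gamma$, the MMF optima in the two cases of Lemma 2 differ by a factor of at least
$$
(1-\delta)^2\,G\,(c/G)^{1/(D+1)}.\tag{12}
$$

For OB, use the same channel with a common threshold $\gamma_0\le\delta\bar\gamma/L$. Each $X_i$ is proportional to the threshold. In the first case, (2) therefore gives beamformers with
$$
\max_iO_i\le\frac{\gamma_0(\rho^{-1}-1)}{\delta(1-\delta)}.
$$
In the second case, all beamformers have $\max_iX_i\ge\gamma_0L/\bar\gamma$, since otherwise a threshold above $\bar\gamma$ would be feasible. By (2), $\max_iO_i\ge(1-\delta)\gamma_0L/\bar\gamma$. The OB gap is thus at least (12) divided by $\kappa(\rho)$. For OB, $\rho$ is only a parameter of the construction, so we may choose it with $\kappa(\rho)\le1+\delta$.

For part (a), use Lemma 3 with a large constant $D$. The reduction is polynomial, and (12) tends to $(1-\delta)^3N_t$ as $D\to\infty$.

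For part (b), use Lemma 4 with $J=1$, $\mathbf A_{1l}=\mathbf g_l\mathbf g_l^H$ and $B=1/(\rho^{-1}-1)$. With one slot we have $\Lambda(y)=By$, so $G=(1-\delta)\ln m$. For constant $D$, the reduction is polynomial and (12) is $\Omega((\ln K)^{D/(D+1)})$. This proves the first claim.

Finally, take $D=\lceil\ln\ln m\rceil$. The reduction then runs in time $n^{O(\log\log n)}$, and
$$
(c/G)^{1/(D+1)}\to\frac1e,\qquad\ln K=(1+o(1))\ln m\,\ln\ln m .
$$
Hence $\tau(K)=(1+o(1))(\ln m)/e$, and (12) equals $((1-\delta)^3-o(1))\tau(K)$. As $\delta$ is arbitrary, Theorem 3 follows. ∎

**Remark 1.** The MMF ratio in Theorem 2(a) must depend on $\rho$, unless $\mathrm P=\mathrm{NP}$. Take $N_t=2$ and a 3-SAT formula with three distinct variables per clause. Use one slot $\mathbf z$ per variable and one test per clause. A positive literal contributes $|z(2)|^2$, and a negative literal contributes $|z(1)|^2$.

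A satisfiable formula has value at most $1/(\rho^{-1/2}-1)$. For an unsatisfiable formula, some clause always has three contributions of at least $1/2$, so the value is at least $1/(2(\rho^{-1/3}-1))$. The quotient is unbounded as $\rho\to0$, and Lemma 2 transfers this gap to MMF.

**Remark 2.** Over the reals, the reciprocal of (11) is $\max\{\|\mathbf x\|^2:|\mathbf g_l^T\mathbf x|\le1\ \forall l\}$. Lemma 4 therefore matches the ratio $2\ln(2m)$ of [9], including the leading constant. Equivalently, the width of the point set $\{\pm\mathbf g_l\}$ is NP-hard to approximate within $(1-\delta)\sqrt{2\ln m}$.

## V. Conclusions

We have strengthened the NP-hardness results of [7] to approximation thresholds. For MMF with outage tolerances up to $1-e^{-1/e}$, and for OB, the threshold is $\ln K/(e\ln\ln K)$. For OB with a fixed number of antennas it is $N_t$, and for SRM it is linear in $K$ up to $K^{\delta}$.

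Three questions remain open here. The MMF threshold is determined only within the factor $\kappa(\rho)$ when $N_t$ is fixed or the tolerance exceeds $1-e^{-1/e}$. We have not determined the threshold when $N_t$ grows slowly with $K$. Finally, when $N_t$ is part of the input, our lower bound under $\mathrm P\ne\mathrm{NP}$ alone is $(\ln K)^{1-\delta}$ rather than $\tau(K)$.

## Appendix A: Proof of Lemma 1

We use the method of pessimistic estimators [15]. Put $\theta=1-1/\ell$ and $H_{ki}=(1-\theta)e^{\theta E_{ki}}$. Call a function of $\boldsymbol\xi_k$ *admissible of weight $\omega$* if it is a nonnegative combination of $E_{k0}$, the $E_{ki}$ and the $H_{ki}$ whose coefficients sum to $\omega$.

*One transmitter.* We claim that, for admissible $F$ of weight $\omega$, a point with $F\le\omega$ can be found in polynomial time.

Let $\boldsymbol\xi\sim\mathcal{CN}(\mathbf 0,\mathbf I)$, $\mathbf A\succeq\mathbf 0$ and $\operatorname{Tr}\mathbf A\le1$. Then $\mathbb E\,\boldsymbol\xi^H\mathbf A\boldsymbol\xi\le1$ and
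$$
\mathbb E\,e^{\theta\boldsymbol\xi^H\mathbf A\boldsymbol\xi}=\det(\mathbf I-\theta\mathbf A)^{-1}\le(1-\theta)^{-1}.
$$
So $\mathbb EF\le\omega$.

Now replace one Gaussian coordinate $\xi$ by a uniform element of $\{\pm1,\pm\iota\}$. This preserves the means of quadratic forms. It does not increase the means of the exponentials. Indeed,
$$
e^{\theta\boldsymbol\xi^H\mathbf A\boldsymbol\xi}=\mathbb E_{\mathbf g\sim\mathcal{CN}(\mathbf 0,\mathbf I)}\exp\big(2\sqrt\theta\operatorname{Re}(\mathbf g^H\mathbf A^{1/2}\boldsymbol\xi)\big),
$$
and for real $x,y$ the new coordinate satisfies
$$
\mathbb E\,e^{2\operatorname{Re}((x+\iota y)\xi)}=\cosh(x+y)\cosh(x-y)\le e^{x^2+y^2},
$$
where the right side is the Gaussian value.

We can therefore fix the coordinates one at a time without increasing the conditional mean of $F$. These means are Gaussian integrals with closed forms, which proves the claim.

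Given four admissible functions $F_q$ of weights $\omega_q$, apply the claim to $\sum_qF_q/\omega_q$, omitting terms of weight zero. This achieves $F_q\le4\omega_q$ for all four at once.

*All transmitters.* Put $\nu_{ki}=a_{ki}\mu_i/(2\mu_k)$, so that $\sum_i\nu_{ki}\le1$ by (6). We choose $\boldsymbol\xi_1,\dots,\boldsymbol\xi_K$ in order and maintain $2K$ counters, initially zero. At step $k$ they change as follows.

- The counter of receiver $i$ increases by $\ell a_{ki}E_{ki}$ if $k$ is weak at $i$.
- The counter of transmitter $j$ increases by $\frac14\sum_i\nu_{ji}a_{ki}H_{ki}$ if $k<j$.

Let $z_{ck}$ be the increment of counter $c$ at step $k$, and let $\omega_{ck}$ be its weight. Then $\sum_k\omega_{ck}$ is at most $\ell$ for a receiver and at most $1/4$ for a transmitter. Define
$$
\Phi_k=\sum_c\exp\Big(\sum_{j\le k}(z_{cj}-8\omega_{cj})\Big)=\sum_c\Omega_{ck}e^{z_{ck}},
$$
where the coefficients $\Omega_{ck}$ are known before step $k$.

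At step $k$, make each of the following functions at most four times its weight:
$$
F_1=E_{k0},\quad F_2=\sum_i\nu_{ki}H_{ki},\quad F_3=\sum_i\nu_{ki}\Big(\sum_{j<k}a_{ji}H_{ji}\Big)H_{ki},\quad F_4=\sum_c\Omega_{ck}z_{ck}.
$$
Thus $E_{k0}\le4$ and $F_2\le4$. For $a_{ki}>0$, the second bound gives
$$
e^{\theta E_{ki}}\le\frac{8\ell\mu_k}{a_{ki}\mu_i}\le\frac{16\ell K}{a_{ki}}.\tag{A.1}
$$

All increments are at most $1$. For a receiver, (A.1) bounds the increment by $2\ell^{-2}\ln(16\ell^4K)$, which is below $1$ for large $K$. For a transmitter $j>k$, the ordering $\mu_j\ge\mu_k$ gives $\nu_{ji}a_{ki}\le\nu_{ki}$, so the increment is at most $F_2/4$.

Using $e^z\le1+2z$ on $[0,1]$ and the bound on $F_4$, we obtain
$$
\Phi_k\le\sum_c\Omega_{ck}(1+8\omega_{ck})\le\Phi_{k-1}\le\dots\le\Phi_0=2K.
$$
So counter $c$ never exceeds $8\sum_k\omega_{ck}+\ln(2K)$. For a receiver this is at most $10\ell$, which proves (7).

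The weight of $F_3$ is four times the counter of transmitter $k$, hence at most $4(2+\ln(2K))\le5\ell$. So $F_3\le20\ell$. If $j<k$ are strong at $i$, keeping a single term of $F_3$ gives
$$
e^{\theta(E_{ji}+E_{ki})}\le40\ell^9\mu_k/\mu_i .
$$
Similarly, (A.1) gives $e^{\theta E_{ki}}\le8\ell^4\mu_k/\mu_i$ when $k$ is strong at $i$. The logarithms of both right sides are $O(\ell)$, so dividing them by $\theta$ adds only $O(1)$. This proves (8) and (9). ∎

## Appendix B: Proof of Lemma 3

**Definition 2.** A *Label Cover* instance consists of a bipartite multigraph $(\mathcal U,\mathcal V,\mathcal E)$ without isolated vertices, an alphabet $\Sigma$, and a map $\pi_e:\Sigma\to\Sigma$ for each edge. A labeling $\sigma$ satisfies $e=(u,v)$ if $\pi_e(\sigma(u))=\sigma(v)$. The *value* is the largest fraction of edges satisfied by a labeling.

For every $\eta>0$, there is a fixed alphabet for which it is NP-hard to distinguish value $1$ from value at most $\eta$ [16], [17].

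Lemma 3 is a continuous relative of the hardness of balanced hypergraph coloring [18], [19]. We give a direct proof, using the identification of variables that is standard for promise constraint satisfaction [20].

*Construction.* Write $N=N_t$ and $\beta=(1+\delta)/N$, and take $\eta<\delta^2/N^2$. Fix the following:

- a finite set $\mathcal N$ of unit vectors with rational real and imaginary parts, such that each unit $\mathbf z\in\mathbb C^N$ has $|\boldsymbol\zeta^H\mathbf z|^2\ge1-\delta$ for some $\boldsymbol\zeta\in\mathcal N$;
- an integer $S$ with $S(e^{L/S}-1)\le(1+\delta)L$;
- a rational $B\in[\beta/L,(1+\delta)\beta/L]$.

Consider pairs $(x,f)$, where $x$ is a vertex and $f:\Sigma\to[N]$. Take the equivalence relation generated by $(v,f)\sim(u,f\circ\pi_e)$ over all edges $e=(u,v)$, and write $[x,f]$ for the class of $(x,f)$. The slots are the pairs $(C,s)$, where $C$ is a class and $s\in[S]$.

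A *pattern at $x$* assigns a vector $\boldsymbol\zeta_{C,s}\in\mathcal N$ to each slot whose class has the form $[x,f]$. For a pattern, put
$$
q_f(i)=\frac1S\sum_s|\zeta_{[x,f],s}(i)|^2,\qquad i\in[N].
$$
Each $q_f$ is a probability vector. Let $\Delta$ be the compact convex set of probability vectors $p$ on $\Sigma$ that satisfy
$$
\sum_ap_a\,q_f(f(a))\ge\beta\quad\text{for all }f.\tag{B.1}
$$

If $\Delta$ is empty, the minimax theorem gives a rational probability vector $(\lambda_f)$ with
$$
\sum_f\lambda_f\,q_f(f(a))<\beta\quad\text{for all }a.\tag{B.2}
$$
For each vertex and each pattern with empty $\Delta$, create one test. In it, slot $(C,s)$ has the matrix $S^{-1}\lambda(C)\boldsymbol\zeta_{C,s}\boldsymbol\zeta_{C,s}^H$, where $\lambda(C)=\sum_{f:[x,f]=C}\lambda_f$. Slots outside the pattern have the zero matrix. There are constantly many patterns per vertex, so the construction is polynomial. Zero tests may be added to make $m$ large.

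*Completeness.* Let $\sigma$ satisfy all edges. Give each slot of class $[x,f]$ the standard basis vector with index $f(\sigma(x))$. This does not depend on the representative of the class. By (B.2), the entries of each test's vector $\mathbf y$ sum to less than $\beta$. Since $\phi(y)\le y$, we get $\Lambda(\mathbf y)\le\beta/L\le B$.

*Soundness.* Suppose that the Label Cover value is at most $\eta$. Take any unit vectors for the slots and round each to $\mathcal N$. This gives a pattern, and hence a set $\Delta_x$, at every vertex $x$. We show that some $\Delta_x$ is empty.

Every $p\in\Delta_x$ has $\max_ap_a\ge\delta/N$. To see this, build $f$ by placing the labels one at a time in the currently lightest of $N$ bins. Each bin ends with $p$-mass at most $1/N+\max_ap_a$. The left side of (B.1) is at most the same quantity, which proves the claim.

Suppose that no $\Delta_x$ is empty, and let $p^x$ be the point of least Euclidean norm in $\Delta_x$. For an edge $e=(u,v)$, the identification of slots shows that the image distribution $\pi_e(p^u)$ belongs to $\Delta_v$. By convexity,
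$$
\langle\pi_e(p^u),p^v\rangle\ge\|p^v\|^2\ge\delta^2/N^2 .
$$
Labeling each $x$ independently according to $p^x$ therefore satisfies each edge with probability greater than $\eta$, a contradiction.

So one of the rounded patterns defines a test. Its entries satisfy $y_{C,s}\ge(1-\delta)\lambda(C)/S$. By subadditivity of $\phi$, we have $\sum_{C,s}\phi(y_{C,s}/t)\ge S\phi((1-\delta)/(St))$ for all $t>0$. Hence
$$
\Lambda(\mathbf y)\ge\frac{1-\delta}{S(e^{L/S}-1)}\ge\frac{1-\delta}{(1+\delta)^3}\,NB .
$$
Starting with a smaller $\delta$ proves the lemma. ∎

## Appendix C: Proof of Lemma 4

We use the following theorem of Dinur and Steurer [21], which builds on [22]. For every constant $c$, it is NP-hard to distinguish Label Cover instances of value $1$ from those of value at most $(\ln n)^{-c}$, where $n$ bounds both the instance size and the alphabet size.

Their formulation allows edge weights and partial maps. Both are removed by replicating edges and sending rejected labels to a fresh label private to each copy. This increases the size polynomially and the value by $O(1/n)$, and it preserves value $1$.

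Take $c=7$. By duplicating each edge at most once, make every degree in $\mathcal V$ a power of two. The value in the negative case is then at most $\eta=2(\ln n)^{-7}$.

The following code plays the role that partition systems play in Feige's reduction for set cover [23]. Its construction combines splitting into small blocks, as in [24], with pairwise independent sampling [25].

**Lemma 5.** *Let $r$ be a large power of two, $t=r^{11}$ and $M=r^{13}$. Let $\Omega$ be a set whose size is a power of two and at most $4M^4$. In time $e^{O(t)}$, one can construct $\mathcal C\subseteq(\Omega\cup\{\bot\})^M$ with $\ln|\mathcal C|\le(1+o(1))t$ such that:*

1. *$\mathcal C$ contains every word with exactly one letter different from $\bot$.*
2. *Suppose that each of $Y_1,\dots,Y_M:\Omega\to\mathbb R$ is symmetrically distributed under the uniform measure and has $\mathbb EY_i^2\ge\nu>0$. Then, with $Y_i(\bot)=0$,*
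$$
\max_{\omega\in\mathcal C}\sum_{i=1}^MY_i(\omega_i)\ge(1-o(1))\sqrt{2tM\nu}.
$$

*The terms $o(1)$ depend only on $r$.*

*Proof:* See Appendix D. ∎

We also use a standard fact. If $|T|$ is a power of two, there is an explicit family of at most $4\max(|I|,|T|)^2$ maps $I\to T$ whose values are uniform and pairwise independent. It consists of the affine maps over a binary field, followed by a balanced projection onto $T$.

*Construction.* Fix a large constant $C$, and let $r$ be the least power of two with $t=r^{11}\ge C\ln n$. Then $\eta M^5=o(1)$. Let $\mathcal H$ be the set of rows of a Hadamard matrix whose order is the least power of two that is at least $|\Sigma|$. We view each row as a function $\chi:\Sigma\to\{\pm1\}$.

The variables are $\mathbf w=(w_{u,a})_{u\in\mathcal U,a\in\Sigma}$. For $h:\Sigma\to[M]$, an edge $e=(u,v)$ and $\chi\in\mathcal H$, put
$$
y_i^h(e,\chi)=\sum_{a:\,h(\pi_e(a))=i}\chi(a)\,w_{u,a},\qquad i\in[M].
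$$
Let $\Omega=[M^4]\times\{\pm1,\pm\iota\}$, and take $\mathcal C$ from Lemma 5. We create one linear form for each choice of

- a vertex $v\in\mathcal V$;
- a map $h:\Sigma\to[M]$ from a pairwise independent family;
- a map $j\mapsto(e_j,\chi_j)$ from $[M^4]$ to $\{\text{edges at }v\}\times\mathcal H$, from a pairwise independent family;
- a word $\omega\in\mathcal C$.

Writing $\omega_i=(j_i,\zeta_i)$ when $\omega_i\neq\bot$, the form is
$$
g(\mathbf w)=\sum_{i:\,\omega_i\ne\bot}\zeta_i\,y_i^h(e_{j_i},\chi_{j_i}).
$$
For large $n$ there are at most $n^8|\mathcal C|$ forms. Repeating forms if necessary, we may assume that their number $m$ is at least $n$. Then
$$
\ln m\le(1+8/C+o(1))\,t.\tag{C.1}
$$
Let $d_u$ be the fraction of edges incident to $u$, and put $\|\mathbf w\|_*^2=\sum_ud_u\|\mathbf w_u\|^2$.

*Completeness.* Let $\sigma$ satisfy all edges. Set $w_{u,a}=1$ if $a=\sigma(u)$, and $w_{u,a}=0$ otherwise. Then $\|\mathbf w\|_*=1$. In each form, only the term $i=h(\sigma(v))$ can be nonzero, so $|g(\mathbf w)|\le1$.

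*Soundness.* Suppose that the Label Cover value is at most $\eta$, and let $\|\mathbf w\|_*=1$. We show that some form has $|g(\mathbf w)|^2\ge(1-o(1))t$.

We may assume that all forms have $|g(\mathbf w)|^2\le2t$. The words with one letter different from $\bot$ then give $|y_i^h(e,\chi)|^2\le2t$ for all $i,e,\chi$ and all $h$ in the family. By orthogonality,
$$
\mathbb E_\chi|y_i^h(e,\chi)|^2=\sum_{a:\,h(\pi_e(a))=i}|w_{u,a}|^2.\tag{C.2}
$$
Summing over $i$ gives $\|\mathbf w_u\|^2\le2tM$. We now make the four choices in turn.

*The vertex.* Let $m_v(b)$ be the average of $\sum_{a:\pi_e(a)=b}|w_{u,a}|^2$ over the edges $e=(u,v)$ at $v$. Put $m_v=\sum_bm_v(b)$ and $m_v^*=\max_bm_v(b)$. If $v$ is drawn in proportion to its degree, then $\mathbb Em_v=1$.

Label each $v$ by a maximizing $b$. Label each $u$ at random, choosing $a$ with probability at least $|w_{u,a}|^2/(2tM)$. The expected fraction of satisfied edges is at least $\mathbb Em_v^*/(2tM)$, so $\mathbb Em_v^*\le2tM\eta$. Thus $\mathbb E(m_v-M^3m_v^*)\ge1-o(1)$, and we can fix $v$ with
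$$
m_v\ge1-o(1),\qquad m_v^*\le m_v/M^3 .
$$

*The map $h$.* For random $h$, the quantity $s_i=\sum_{b:h(b)=i}m_v(b)$ has mean $m_v/M$ and variance at most $m_vm_v^*/M\le m_v^2/M^4$. By Chebyshev's inequality and a union bound, the probability that some $s_i$ is below $(1-1/r)m_v/M$ is at most $r^2/M<1$. Fix $h$ with $s_i\ge(1-o(1))/M$ for all $i$.

*The samples.* By (C.2), the variables $|y_i^h(e_j,\chi_j)|^2$, $j\in[M^4]$, have mean $s_i$. They are pairwise independent and lie in $[0,2t]$. Their average is therefore below $(1-1/r)s_i$ with probability at most
$$
\frac{2tr^2}{M^4s_i}\le\frac4{M^2}.
$$
By a union bound, we can fix samples for which all $M$ averages are at least $(1-o(1))/M$.

*The word.* The functions $Y_i(j,\zeta)=\operatorname{Re}(\zeta y_i^h(e_j,\chi_j))$ are symmetrically distributed, with $\mathbb EY_i^2\ge(1-o(1))/(2M)$. Lemma 5 gives a word for which $\operatorname{Re}g(\mathbf w)\ge(1-o(1))\sqrt t$, as required.

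Over the reals, use $\zeta\in\{\pm1\}$. Then $\mathbb EY_i^2\ge(1-o(1))/M$, and some form has $g(\mathbf w)^2\ge(2-o(1))t$.

Finally, choose rationals $c_u$ with $d_u\le c_u^2\le(1+1/n)d_u$, and substitute $z_{u,a}=c_uw_{u,a}$. Then
$$
\|\mathbf w\|_*^2\le\|\mathbf z\|^2\le(1+1/n)\|\mathbf w\|_*^2.
$$
The construction takes time $n^{O(C)}$, and (C.1) proves the lemma when $C$ is large. ∎

## Appendix D: Proof of Lemma 5

The code contains two kinds of words. The *sparse* words are all words with at most $2r^9$ letters different from $\bot$. There are $e^{O(r^9\ln r)}$ of them.

For the *dense* words, divide $[M]$ into $r^3$ blocks of length $d=r^{10}$, and put $q=\lceil\exp(r^8+9r^7)\rceil$. For every map $F:[q]\to\Omega^d$ in a pairwise independent family, include all concatenations $(F(j_1),\dots,F(j_{r^3}))$. Their number is at most
$$
e^{O(r^{10}\ln r)}\,q^{r^3}=e^{(1+o(1))t}.
$$
This gives the size bound, the running time and property 1.

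For property 2, rescale so that $\nu=1$. The target is then $(1-o(1))\sqrt2\,r^{12}$. Call $i$ *heavy* if $\max Y_i>r^3$. If at least $2r^9$ indices are heavy, some sparse word has sum greater than $2r^{12}$, and we are done. So assume that fewer indices are heavy.

Fix a block and choose its letters independently and uniformly. Let $S$ be the sum of the $Y_i$ over its non-heavy indices, and put $\psi(\theta)=\ln\mathbb Ee^{\theta S}$. Symmetry gives $|Y_i|\le r^3$ for these indices, and also
$$
\mathbb Ee^{\theta Y_i}=\mathbb E\cosh(\theta Y_i)\ge1+\theta^2/2.
$$
With $V=(1-3/r)d$, it follows that
$$
\psi(\theta)\ge(1-2/r)\,d\ln(1+\theta^2/2)\ge V\theta^2/2\qquad(0\le\theta\le4/r).
$$

Put $z=r^4\sqrt{2V}=(1-o(1))\sqrt2\,r^9$. On $[0,4/r]$, the function $\theta z-\psi(\theta)$ is at most $z^2/(2V)=r^8$. It vanishes at $0$, has positive derivative there, and is negative at $4/r$. Hence it has an interior maximizer $\theta$, at which $\psi'(\theta)=z$.

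We apply Cramér's change of measure. Under the product measure with density $e^{\theta S-\psi(\theta)}$, the sum $S$ has mean $z$ and variance at most $dr^6=r^{16}$. So $|S-z|\le2r^8$ with probability at least $3/4$ under that measure. Under the uniform measure, therefore,
$$
\Pr\{S\ge z-2r^8\}\ge\tfrac34\,e^{\psi(\theta)-\theta z-2\theta r^8}\ge\tfrac34\,e^{-r^8-8r^7}.
$$

The sum over the heavy indices is independent of $S$ and is nonnegative with probability at least $1/2$. Thus a fraction $p\ge\frac38e^{-r^8-8r^7}$ of $\Omega^d$ gives the block a sum of at least $z-2r^8$.

By Chebyshev's inequality, the values of a random $F$ all miss this set with probability at most $1/(qp)\le3e^{-r^7}$. Some $F$ therefore hits the corresponding set for each of the $r^3$ blocks. The resulting dense word has sum at least
$$
r^3(z-2r^8)=(1-o(1))\sqrt2\,r^{12}.
$$
∎
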